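# A short proof of cyclic sieving for skew Schur polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Oh proved that if every row length of a skew shape $\lambda/\mu$ is divisible by $m$, then $s_{\lambda/\mu}(1,q,\dots,q^{km-1})$ is a cyclic sieving polynomial for some action of the cyclic group of order $m$. We give a one-page proof that quotes only the Jacobi–Trudi identity. It expresses the number of orbits of each size directly as a count of tableaux. Short variations give Lee and Oh's theorem for border strips, a necessary and sufficient condition for arbitrary skew shapes, and the theorem of Oh and Park for stretched straight shapes.

## 1. Introduction

Let $C_m$ be a cyclic group of order $m$ acting on a finite set $X$. Let $f\in\mathbb N[q]$, where $\mathbb N=\{0,1,2,\dots\}$. The triple $(X,C_m,f)$ exhibits the *cyclic sieving phenomenon* (CSP) of Reiner, Stanton and White [RSW] if
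$$|X^g|=f(\zeta)$$
whenever $g\in C_m$ and $\zeta$ is a root of unity of the same order as $g$. Here $X^g$ is the set of fixed points of $g$.

Write $\mathrm{SSYT}_N(\lambda/\mu)$ for the set of semistandard tableaux of shape $\lambda/\mu$ with entries in $\{1,\dots,N\}$. Its generating function is the skew Schur polynomial $s_{\lambda/\mu}(x_1,\dots,x_N)$. Our goal is the following theorem.

**Theorem 1** (Lee–Oh [LO, Theorem 1.1]). *Let $k,m$ be positive integers, and let $\lambda/\mu$ be a skew shape with $m\mid\lambda_i-\mu_i$ for all $i$. Then there is an action of $C_m$ for which*
$$\bigl(\mathrm{SSYT}_{km}(\lambda/\mu),\ C_m,\ s_{\lambda/\mu}(1,q,\dots,q^{km-1})\bigr)$$
*exhibits the CSP.*

### Previous work

Alexandersson and Amini [AA, Theorem 2.7] gave a criterion for the existence of a sieving action, in the form of Möbius inequalities for the values of $f$ at roots of unity. They conjectured a CSP for stretched straight shapes, which Oh and Park proved [OP]. Alexandersson, Pfannerer, Rubey and Uhlin conjectured a skew version with any number of variables [APRU, Conjecture 50]. Lee and Oh disproved that conjecture in general, and proved Theorem 1 and a companion theorem for border strips.

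I know of two earlier proofs of Theorem 1.

* Lee and Oh expand the Jacobi–Trudi determinant modulo $q^m-1$ in the polynomials $(q^m-1)/(q^{m/d}-1)$ and track the coefficients. They use the CSP for multisets and a coefficient formula from [RSW], a lemma comparing coefficients for different moduli, and a multiplication rule for these polynomials. An induction on $m$ through auxiliary determinants then verifies the criterion of [AA].
* Kumari [Ku] generalizes the theorem. That work factors skew hook Schur polynomials twisted by roots of unity, interprets the values by ribbon tableaux, and deduces cyclic sieving from this interpretation. (This description follows the abstract of [Ku]; I could not consult the full text.)

### What is new

The contribution is the proof. We place the sieving polynomial in an explicit family $(P_n)_{n\mid m}$ of polynomials with nonnegative coefficients. The only relation needed between them follows at once from the factorization of $1-t^e$. Lemma 2 then reads off all the orbits from the family.

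The proof uses no induction, no earlier sieving theorem or existence criterion, no ribbon tableaux and no estimates. Neither of Lee and Oh's two coefficient lemmas is used or reproved. The same argument covers border strips, for which [LO] needs another lemma and a second induction.

Three ideas come from earlier work.

* Splitting a Jacobi–Trudi matrix by residues is classical (compare [Mac, I.5, Example 24]), and it is also used in [LO].
* In a CSP, the coefficient of $q$ modulo $q^m-1$ counts the free orbits [RSW]. The nonnegativity of this coefficient is also used in the induction in [LO].
* Condition (G) below is Gorodetsky's form of the $q$-Gauss congruences [Gor]. It underlies the Lyndon-like families of [ALP] and [Gos].

In [Gor], cyclic sieving is deduced from (G) when suitable actions are already given. Lemma 2 says that nonnegative coefficients force the actions to exist. I have not found this stated elsewhere. As in [LO], the action is specified by its orbit sizes, not by a natural operation on tableaux.

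## 2. Proof of Theorem 1

### 2.1. Constructing the action

**Lemma 2.** *Suppose that polynomials $P_n\in\mathbb N[q]$, one for each divisor $n$ of $m$, satisfy*
$$P_n(\zeta)=P_{n/e}(1)\quad\text{whenever $e\mid n$ and $\zeta$ is a root of unity of order $e$.}\tag{G}$$
*Let $c_n$ be the sum of the coefficients of $P_n$ at the exponents congruent to $1$ modulo $n$. Then any set $X$ of size $P_m(1)$ has a $C_m$-action with exactly $c_n$ orbits of size $n$ for each $n\mid m$. For this action, $(X,C_m,P_m)$ exhibits the CSP.*

*Proof.* Let $\tau(e)$ be the sum of the roots of unity of order exactly $e$. For $r\mid m$, summing over the $r$-th roots of unity and applying (G) gives
$$r\,c_r=\sum_{\zeta^r=1}\zeta^{-1}P_r(\zeta)=\sum_{se=r}\tau(e)\,P_s(1).$$
Hence, for $n\mid m$,
$$\sum_{r\mid n}r\,c_r=\sum_{s\mid n}P_s(1)\sum_{e\mid (n/s)}\tau(e)=P_n(1).\tag{1}$$
The last equality holds because the inner sum is the sum of all $(n/s)$-th roots of unity, which is $1$ if $s=n$ and $0$ otherwise.

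The $c_r$ are nonnegative integers. By (1) with $n=m$, we can arrange $X$ into $c_r$ cycles of length $r$, for each $r\mid m$. Let a generator of $C_m$ rotate every cycle by one step. An element $g$ of order $e$ fixes all points of an $r$-cycle if $r\mid (m/e)$, and none otherwise. So for $\zeta$ of order $e$,
$$|X^g|=\sum_{r\mid (m/e)}r\,c_r=P_{m/e}(1)=P_m(\zeta).\qquad\square$$

### 2.2. Constructing the polynomials

Write $[z^t]$ for the coefficient of $z^t$. Let $h_t(x_1,\dots,x_N)=[z^t]\prod_i(1-x_iz)^{-1}$, so that $h_t=0$ for $t<0$. We use the following textbook result [Mac, I.(5.4)], [St, Theorem 7.16.1].

**Jacobi–Trudi identity.** *Let $u_1>\dots>u_p$ and $v_1>\dots>v_p$ be integers with $u_i\ge v_i$ for all $i$. Then*
$$\det\bigl(h_{u_i-v_j}\bigr)_{i,j=1}^p=s_{\alpha/\beta},$$
*where $\alpha_i=u_i+i+t$ and $\beta_i=v_i+i+t$, for any integer $t$ such that $\beta_p\ge0$.*

*Proof of Theorem 1.* Choose $\ell\ge1$ at least the number of parts of $\lambda$. Put $a_i=\lambda_i-i$ and $b_i=\mu_i-i$ for $1\le i\le\ell$. For $n\mid m$ define
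$$H_n(z;q)=\prod_{r=0}^{kn-1}\frac1{1-q^rz^{m/n}},\qquad P_n(q)=\det\Bigl([z^{a_i-b_j}]\,H_n(z;q)\Bigr)_{i,j=1}^{\ell}.\tag{2}$$
By Jacobi–Trudi, $P_m(q)=s_{\lambda/\mu}(1,q,\dots,q^{km-1})$. In particular $P_m(1)=|\mathrm{SSYT}_{km}(\lambda/\mu)|$. It remains to check the two hypotheses of Lemma 2.

*Condition (G).* If $\zeta$ has order $e$, then $\prod_{r=0}^{e-1}(1-\zeta^rt)=1-t^e$. So for $e\mid n$,
$$H_n(z;\zeta)=(1-z^{me/n})^{-kn/e}=H_{n/e}(z;1).$$
Therefore $P_n(\zeta)=P_{n/e}(1)$.

*Nonnegativity.* Put $d=m/n$. By hypothesis $a_i\equiv b_i\pmod d$. Sort the indices $i$ into classes according to this common residue. Since $H_n$ is a series in $z^d$, the $(i,j)$ entry in (2) vanishes unless $i$ and $j$ lie in the same class. In that case it equals
$$h_{\lfloor a_i/d\rfloor-\lfloor b_j/d\rfloor}(1,q,\dots,q^{kn-1}).$$
Thus $P_n$ is the product of the principal minors indexed by the classes. Within a class, both $\lfloor a_i/d\rfloor$ and $\lfloor b_i/d\rfloor$ strictly decrease with $i$, and $\lfloor a_i/d\rfloor\ge\lfloor b_i/d\rfloor$. By Jacobi–Trudi, each minor is a skew Schur polynomial evaluated at $1,q,\dots,q^{kn-1}$. Hence $P_n\in\mathbb N[q]$. $\square$

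This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Consequences of the method

### 3.1. The orbit counts

The skew shapes of the minors above are the components of the $(m/n)$-quotient of $\lambda/\mu$, up to translation and empty components. The proof therefore gives the following count:

> The number of orbits of size $n$ in Theorem 1 is the number of tuples of semistandard tableaux of these shapes, with entries in $\{0,\dots,kn-1\}$, whose total entry sum is congruent to $1$ modulo $n$.

For example, take $m=4$, $k=1$ and $\lambda/\mu=(6,4)/(2)$. Then
$$P_1=1,\qquad P_2=(1+q+q^2)^2,\qquad P_4=(h_4^2-h_7h_1)(1,q,q^2,q^3).$$
So $c_1=1$ and $c_2=4$. Modulo $q^4-1$, the specializations in $P_4$ are $h_4\equiv10+8q+9q^2+8q^3$ and $h_7h_1\equiv120(1+q+q^2+q^3)$. This gives $c_4=304-120=184$. The orbits contain $1+2\cdot4+4\cdot184=745$ points, which agrees with the number of tableaux, $35^2-120\cdot4$.

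### 3.2. Border strips

A *border strip* is a connected skew shape containing no $2\times2$ square. For these shapes the number of variables is unrestricted.

**Theorem 3** (Lee–Oh [LO, Theorem 1.2]). *Let $N,m$ be positive integers, and let $\lambda/\mu$ be a border strip with $m\mid\lambda_i-\mu_i$ for all $i$. Then $\bigl(\mathrm{SSYT}_N(\lambda/\mu),C_m,s_{\lambda/\mu}(1,q,\dots,q^{N-1})\bigr)$ exhibits the CSP for some action.*

*Proof.* Delete the empty rows, and let $\ell$ be the number of remaining rows. Consecutive rows share exactly one column, so $a_{i+1}=b_i$ for $i<\ell$. Since also $a_i\equiv b_i\pmod m$, every difference $a_i-b_j$ is divisible by $m$.

In (2), replace $kn$ by $N_n=\lceil Nn/m\rceil$. Then $P_m=s_{\lambda/\mu}(1,q,\dots,q^{N-1})$, and the proof of nonnegativity is unchanged.

To check (G), let $\zeta$ have order $e\mid n$. Put $d=m/n$ and $M=\lceil N_n/e\rceil=N_{n/e}$. Completing the product to $eM$ factors gives
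$$H_n(z;\zeta)=(1-z^{de})^{-M}\prod_{r=N_n}^{eM-1}(1-\zeta^rz^d).$$
The last product has constant term $1$ and degree less than $de$. So $H_n(z;\zeta)$ and $H_{n/e}(z;1)=(1-z^{de})^{-M}$ have the same coefficient at every exponent divisible by $de$. Since $de\mid m$, this includes all the exponents $a_i-b_j$. Thus (G) holds, and Lemma 2 applies. $\square$

### 3.3. Arbitrary skew shapes

Theorem 1 was generalized by Kumari [Ku], and I do not claim the next statement as new. It shows that the short proof also reaches the sharp condition.

**Theorem 4.** *Let $k,m$ be positive integers, let $\lambda/\mu$ be any skew shape, and put $f(q)=s_{\lambda/\mu}(1,q,\dots,q^{km-1})$. The values of $f$ at the $m$-th roots of unity are integers. The triple $(\mathrm{SSYT}_{km}(\lambda/\mu),C_m,f)$ exhibits the CSP for some action if and only if all these values are nonnegative.*

*Proof.* Define $P_n\in\mathbb Z[q]$ by (2). The proof of (G) did not use the hypothesis on row lengths. So the values of $f$ at the $m$-th roots of unity are exactly the integers $P_n(1)$ for $n\mid m$. In a CSP they count fixed points, so they must be nonnegative.

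Conversely, suppose that they are nonnegative. Fix $n\mid m$ and put $d=m/n$. Group the rows of the matrix in (2) by $a_i\bmod d$ and the columns by $b_j\bmod d$, keeping the order within each group. An entry vanishes unless its row and column have the same residue. If some residue has unequal numbers of rows and columns, then $P_n=0$.

Otherwise $P_n$ is, up to sign, a product of determinants $\det\bigl(h_{u_i-v_j}(1,q,\dots,q^{kn-1})\bigr)$ with $u$ and $v$ strictly decreasing. If $u_t<v_t$ for some $t$, then all entries with $i\ge t\ge j$ vanish, and that determinant is zero. If not, it lies in $\mathbb N[q]$ by Jacobi–Trudi.

In every case $P_n$ or $-P_n$ lies in $\mathbb N[q]$. Since $P_n(1)\ge0$, it follows that $P_n\in\mathbb N[q]$, and Lemma 2 applies. $\square$

### 3.4. Stretched straight shapes

Lemma 2 also gives a short proof of the Alexandersson–Amini conjecture. Here we use the standard product formula [Mac, I.3, Example 1]: if $\lambda$ has at most $N$ parts, then
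$$s_\lambda(1,q,\dots,q^{N-1})=q^{\sum_i(i-1)\lambda_i}\prod_{1\le i<j\le N}\frac{1-q^{\lambda_i-\lambda_j+j-i}}{1-q^{j-i}}.\tag{3}$$

**Theorem 5** (Oh–Park [OP]). *Let $N,m$ be positive integers, let $\nu$ be a partition, and write $m\nu=(m\nu_1,m\nu_2,\dots)$. Then $\bigl(\mathrm{SSYT}_N(m\nu),C_m,s_{m\nu}(1,q,\dots,q^{N-1})\bigr)$ exhibits the CSP for some action.*

*Proof.* If $\nu$ has more than $N$ parts, the set is empty and the polynomial is zero. Otherwise write $\nu=(\nu_1,\dots,\nu_N)$, allowing zeros.

For $n\mid m$ and $d=m/n$, split $\nu$ into the subsequences $\nu^t=(\nu_t,\nu_{t+d},\dots)$ for $1\le t\le\min(d,N)$. Let $L_t$ be the number of terms of $\nu^t$, counting zeros. Put
$$P_n(q)=\prod_t s_{n\nu^t}(1,q,\dots,q^{L_t-1})\in\mathbb N[q].$$
Then $P_m$ is the polynomial in the theorem. By (3), $P_n$ is a power of $q^n$ times
$$\prod_{\substack{1\le i<j\le N\\ d\mid j-i}}\frac{1-q^{\,n(\nu_i-\nu_j)+(j-i)/d}}{1-q^{(j-i)/d}}.$$
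Let $q$ tend to a root of unity $\zeta$ of order $e\mid n$. The $(i,j)$ factor tends to $1+m(\nu_i-\nu_j)/(j-i)$ if $de\mid j-i$, and to $1$ otherwise. So $P_n(\zeta)$ depends on $n$ and $\zeta$ only through $de=m/(n/e)$. This is (G), and Lemma 2 applies. $\square$

## References

[AA] P. Alexandersson and N. Amini, *The cone of cyclic sieving phenomena*, Discrete Math. 342 (2019). arXiv:1804.01447.

[ALP] P. Alexandersson, S. Linusson and S. Potka, *The cyclic sieving phenomenon on circular Dyck paths*, Electron. J. Combin. 26(4) (2019). arXiv:1903.01327.

[APRU] P. Alexandersson, S. Pfannerer, M. Rubey and J. Uhlin, *Skew characters and cyclic sieving*, Forum Math. Sigma 9 (2021). arXiv:2004.01140.

[Gor] O. Gorodetsky, *$q$-congruences, with applications to supercongruences and the cyclic sieving phenomenon*, Int. J. Number Theory 15 (2019). arXiv:1805.01254.

[Gos] F. Gossow, *Polynomial and combinatorial analogues of Gauss congruence*, arXiv:2410.05678.

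[Ku] N. Kumari, *Skew hook Schur functions and the cyclic sieving phenomenon*, arXiv:2211.14093.

[LO] S.-Y. Lee and Y.-T. Oh, *Skew Schur polynomials and cyclic sieving phenomenon*, Electron. J. Combin. 29(4) (2022), P4.6. Theorem numbers refer to arXiv:2112.12394.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[OP] Y.-T. Oh and E. Park, *$q$-dimensions of highest weight crystals and cyclic sieving phenomenon*, European J. Combin. 97 (2021).

[RSW] V. Reiner, D. Stanton and D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.

[St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
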